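\documentclass[a4paper]{scrartcl}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{notations}{Notations}

\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\ps}{\partial_s}
\newcommand{\pt}{\partial_t}
\newcommand{\dt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\ph}{\tfrac{\pi}{2}}
\renewcommand*\theenumi{\roman{enumi}}
\renewcommand*\labelenumi{\theenumi)}

\title{The optimal length bound for the area preserving curve shortening flow with Neumann free boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the area preserving curve shortening flow of a convex embedded arc outside of a planar convex domain whose boundary has maximal curvature $K$. We determine the optimal condition on $K$, the initial length $L_0$ and the enclosed area $A_0$ under which the flow exists for all times and subconverges to a circular arc. It reads $KL_0\leq\Lambda(A_0/L_0^2)$, where $\Lambda$ is an explicit function that increases from $\pi$ to $\infty$. For all values of $KL_0$ and $A_0/L_0^2$ that violate the condition we construct a flow with a singularity in finite time.
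\end{abstract}

\section{Introduction}

The \emph{area preserving curve shortening flow}
\begin{align}\label{flow}
 \pt c=(\kappa-\bar\kappa)\nu,\qquad \bar\kappa=\frac1L\int\kappa\de s,
\end{align}
decreases the length $L$ of a plane curve and keeps its enclosed area fixed. Here $\kappa$ is the curvature with respect to the normal $\nu$. The flow goes back to Gage \cite{Gage}, who showed that it deforms every strictly convex simple closed curve into a circle. Huisken \cite{Huisken} proved the analogue for hypersurfaces. The mean curvature flow without constraint, but with a boundary that moves orthogonally on a fixed support surface, was treated by Stahl \cite{Stahl}.

M\"ader-Baumdicker \cite{MB1} combined the two problems. She studied (\ref{flow}) for arcs whose end points meet a smooth closed convex curve $\Sigma$ orthogonally and from the outside. Let $K$ be the maximal curvature of $\Sigma$. Suppose that the initial curve has positive curvature, is embedded and lies outside of $\Sigma$, and let $L_0$ be its length and $A_0$ its enclosed area. By \cite[Theorem~1.1]{MB1}, the flow exists for all times and subconverges to a circular arc if
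\begin{align}\label{old}
 KL_0<\frac45\arcsin\Big(\frac{A_0}{L_0^2}\Big).
\end{align}
As $A_0/L_0^2\leq\frac1{2\pi}$, the right hand side is always below $0.13$, and it tends to zero for thin curves.

In \cite{MB2}, the same author gave a criterion for singularities. It needs negative area or total curvature above $2\pi$, together with a length below the minimal width of $\Sigma$, and it does not apply to curves with the three properties above. M\"ader-Baumdicker, Neumayer, Park and Rupflin \cite{MNPR} proved exponential convergence of global solutions that stay outside of $\Sigma$, under a nondegeneracy assumption. For global existence they rely on (\ref{old}). Hiroi \cite{Hiroi} obtained global existence for end points on two lines if the curvature is almost constant.

In this article, we replace (\ref{old}) by the best possible condition. For $\ell\geq0$ and $\xi\in(0,\ph]$ let
\begin{align}\label{defF}
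 F(\ell,\xi):=\frac{\big(\ell-\tan\frac\xi2\big)^2}{\pi+2\xi+2\cot\xi}+\tan\frac\xi2-\frac\xi2 ,
\end{align}
and let $F(\ell,0):=0$. For $\ell>\pi$ put
\begin{align*}
 Q(\ell):=\frac1{\ell^2}\max\Big\{F(\ell,\xi):0\leq\xi\leq\min\{\ell-\pi,\ph\}\Big\}.
\end{align*}
Then $Q$ is an increasing homeomorphism from $(\pi,\infty)$ onto $(0,\frac1{2\pi})$, see Lemma~\ref{calc}. We define
\begin{align*}
 \Lambda:=Q^{-1}:\big(0,\tfrac1{2\pi}\big)\to(\pi,\infty),\qquad \Lambda\big(\tfrac1{2\pi}\big):=\infty .
\end{align*}

Section~\ref{S2} fixes the notation and shows that our curves are normal graphs over $\Sigma$. In Section~\ref{S3}, we bound the curvature by the maximum principle. This works until the curves become tangent to $\Sigma$ at a point where the curvature of $\Sigma$ is at least $\bar\kappa$. Section~\ref{S4} contains a sharp isoperimetric inequality for arcs with such a tangency. In Section~\ref{S5}, we combine the two and obtain the main result:

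\begin{theorem}\label{main}
 Let $c:[a,b]\times[0,T)\to\R^2$ be the maximal solution of (\ref{flow}) with Neumann free boundary conditions outside of a convex support curve $\Sigma$. Assume that the initial curve
 \begin{enumerate}
  \item has positive curvature,
  \item is embedded,
  \item lies in the outer domain of $\Sigma$, except for its end points,
  \item and satisfies $KL_0\leq\Lambda(A_0/L_0^2)$. This holds in particular if $L_0\leq\pi/K$.
 \end{enumerate}
 Then $T=\infty$, and the properties i), ii) and iii) hold at all times. For every sequence $t_j\to\infty$, a subsequence of $c(\cdot,t_j)$ converges smoothly, after reparametrization, to a circular arc with opening angle in $[\pi,2\pi)$. This arc meets $\Sigma$ orthogonally at its end points, lies outside of $\Sigma$ otherwise, and encloses the area $A_0$.
\end{theorem}

In Section~\ref{S6}, we show that condition iv) cannot be weakened for any value of $A_0/L_0^2$.

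\begin{theorem}\label{sharp}
 Let $q\in(0,\frac1{2\pi})$ and $\ell>\Lambda(q)$. There are a support curve and an initial curve with i), ii), iii), $A_0/L_0^2=q$ and $KL_0=\ell$ for which $T<\infty$. The minimal width of the support curve can be chosen larger than $L_0$.
\end{theorem}

The last sentence confirms an expectation in \cite[Remark after Corollary~6.3]{MB1}. For a fixed support curve we prove the following.

\begin{theorem}\label{fixed}
 For every support curve there is an initial curve with i), ii), iii) and $T<\infty$. If $\Sigma$ is a circle of radius $R$, then Theorem~\ref{main} also holds with iv) replaced by
 \begin{align*}
  L_0\leq(\pi+\phi_*)R\approx4.342\,R,
 \end{align*}
 where $\phi_*\in(0,\ph)$ solves $\tan\phi+\sec\phi-1=\pi+\phi$. The constant $\pi+\phi_*$ is optimal.
\end{theorem}

The elementary properties of $F$ are proved in the appendix.

\section{Notations and basic properties}\label{S2}

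\begin{notations}
We identify $\R^2$ with $\mathbb C$ and write $z=x+iy$ and $z\times z'=xy'-yx'$. A \emph{support curve} $\Sigma$ is the smooth boundary of a bounded, open, convex set $G$. Let $f:\R\to\Sigma$ be its positively oriented parametrization by arclength, with period $|\Sigma|$. We write $f'=e^{i\psi}$. Then $k:=\psi'\geq0$ is the curvature, $K=\max k$, and $n:=-ie^{i\psi}$ is the outer normal.

For other curves, $\tau=e^{i\theta}$ is the tangent, $\nu=i\tau$ the normal and $\kappa=\ps\theta$ the curvature. An \emph{initial curve} is a smooth regular curve $c_0:[a,b]\to\R^2$ with
\begin{align}\label{bc}
 c_0(a)=f(\alpha),\quad c_0(b)=f(\beta),\quad \tau(a)=n(\alpha),\quad\tau(b)=-n(\beta)
\end{align}
for some $\alpha,\beta\in\R$. A \emph{solution} is a family $c_t=c(\cdot,t)$ of such curves that satisfies (\ref{flow}). An initial curve is \emph{admissible} if it has the properties i), ii) and iii) of Theorem~\ref{main}. In this case we choose $0<\beta-\alpha<|\Sigma|$. Admissibility is a $C^2$-open condition on initial curves.

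For a Lipschitz curve $\gamma$, let $S(\gamma)$ be the oriented area enclosed by $\gamma$ and its chord. Reflection at the chord and the isoperimetric inequality give
\begin{align}\label{dido}
 2\pi S(\gamma)\leq L(\gamma)^2 .
\end{align}
If $\gamma$ runs from $f(\alpha)$ to $f(\beta)$, its \emph{enclosed area} is $A:=S(\gamma)-S(f|_{[\alpha,\beta]})$, and we put $\phi:=\psi(\beta)-\psi(\alpha)$. Along a solution, $\alpha$, $\beta$ and $\theta$ are chosen continuously in time.
\end{notations}

We use the following results of \cite{MB1}.

\begin{proposition}\label{known}
\begin{enumerate}
 \item \textup{(\cite[Proposition~2.4]{MB1})} Every initial curve has a unique solution on a maximal interval $[0,T)$. It is of class $C^{2,1}$ (two derivatives in space, one in time) up to $t=0$ and smooth for $t>0$. If $T<\infty$, then $\max|\kappa|\to\infty$ as $t\to T$.
 \item \textup{(\cite[Lemmas~2.5, 2.6, 2.11, 2.12]{MB1})} The enclosed area is constant, and for $t>0$
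 \begin{gather*}
  \pt\theta=\ps\kappa,\qquad\pt\kappa=\ps^2\kappa+\kappa^2(\kappa-\bar\kappa),\qquad \dt L=-\int(\kappa-\bar\kappa)^2\de s,\\
  \ps\kappa=(\kappa-\bar\kappa)k(\alpha)\ \text{ at }a,\qquad\ps\kappa=-(\kappa-\bar\kappa)k(\beta)\ \text{ at }b.
 \end{gather*}
 \item \textup{(\cite[Corollary~2.14, Proposition~3.1, proof of Proposition~4.1]{MB1})} If $\kappa\geq0$ initially, then $\kappa>0$ and $\int\kappa\de s\geq\pi$ for $t>0$. Moreover, the locally Lipschitz function $\max\kappa(\cdot,t)$ satisfies $\dt\max\kappa\leq(\max\kappa)^3$ almost everywhere.
 \item \textup{(\cite[Theorem~7.15]{MB1})} Let $T=\infty$, and let $\bar\kappa$ and $L$ stay between positive constants. Then along every sequence $t_j\to\infty$ the curves subconverge smoothly, after reparametrization, to a possibly multiply covered circular arc that satisfies (\ref{bc}).
\end{enumerate}
\end{proposition}

By (\ref{flow}) and (\ref{bc}), the end points move according to
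\begin{align}\label{ends}
 \alpha'=\kappa(a,t)-\bar\kappa,\qquad\beta'=\bar\kappa-\kappa(b,t).
\end{align}

The map $(\sigma,h)\mapsto f(\sigma)+h\,n(\sigma)$ is a covering of $\R^2\setminus G$ by $\R\times[0,\infty)$. We lift an admissible curve with $\sigma(a)=\alpha$, normalize $\theta(a)=\psi(\alpha)-\ph$ and define $\omega:=\theta-\psi(\sigma)$. With $f'$, $n$ and $k$ evaluated at $\sigma$, we have $\tau=\cos\omega\,f'-\sin\omega\,n$ and $\nu=-\sin\omega\,f'-\cos\omega\,n$. Hence
\begin{align}\label{fermi}
 \ps h=-\sin\omega,\qquad\ps\sigma=\frac{\cos\omega}{1+hk},\qquad\ps\omega=\kappa-\frac{k\cos\omega}{1+hk}.
\end{align}

\begin{lemma}\label{graph}
 An admissible curve of length $L\leq L_0$ satisfies $\sigma(b)=\beta$, $\theta(b)=\psi(\beta)+\ph$ and $|\omega|<\ph$ on $(a,b)$. In particular, $\sigma$ is strictly increasing. With $C_0:=L_0e^{KL_0}$ we have
 \begin{gather}
  \sigma-\alpha\leq C_0\big(\ph+\omega\big),\qquad\beta-\sigma\leq C_0\big(\ph-\omega\big),\label{gron}\\
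  A=\int\big(h+\tfrac12kh^2\big)\de\sigma,\qquad 0<2\pi A\leq L^2.\label{area}
 \end{gather}
\end{lemma}

\begin{proof}
 The curve and the reversed arc $f|_{[\alpha,\beta]}$ form a Jordan curve with two exterior angles $\ph$. The theorem of turning tangents gives $\int\kappa\de s-\phi+\pi=\pm2\pi$. Since $\kappa>0$ and $\phi\leq2\pi$, the sign is positive. This is the formula for $\theta(b)$, and it shows that the Jordan curve is positively oriented. The set $G$ lies on its right, hence in its exterior. Therefore its lift is closed, so that $\sigma(b)=\beta$ and $\omega(b)=\ph$.

 By (\ref{fermi}), we have $\ps\omega>0$ wherever $\omega=\pm\ph$. As $\omega$ runs from $-\ph$ to $\ph$, it follows that $|\omega|<\ph$ on $(a,b)$. The function $\ph+\omega$ satisfies $\ps(\ph+\omega)\geq-K(\ph+\omega)$ and $\ps\sigma\leq\ph+\omega$. Thus $e^{Ks}(\ph+\omega)$ is nondecreasing, and integration gives the first inequality in (\ref{gron}). The second is symmetric.

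 The formula for $A$ is Stokes' theorem in the coordinates $(\sigma,h)$. Finally, $S(f|_{[\alpha,\beta]})\geq0$ and (\ref{dido}) give $2\pi A\leq L^2$.
\end{proof}

By continuity, a solution with admissible initial curve satisfies
\begin{align}\label{total}
 \theta(a,t)=\psi(\alpha)-\ph,\qquad\theta(b,t)=\psi(\beta)+\ph,\qquad\bar\kappa=\frac{\pi+\phi}{L}
\end{align}
for all $t\in[0,T)$, whether it stays admissible or not.

\section{A bound on the curvature}\label{S3}

We first describe the limits of admissible curves that become tangent to $\Sigma$.

\begin{definition}\label{contact}
 A \emph{contact arc} consists of a curve $\gamma=f(\sigma)+h\,n(\sigma)$ on $[0,L]$ with Lipschitz functions $\sigma$ and $h\geq0$, a nondecreasing function $\theta:[0,L]\to\R$ with $\gamma'=e^{i\theta}$ almost everywhere, and a point $s_0\in[0,L]$, such that
 \begin{enumerate}
  \item $\sigma$ is nondecreasing and $1$-Lipschitz, and $\alpha:=\sigma(0)$, $\beta:=\sigma(L)$ satisfy $\beta-\alpha\leq|\Sigma|$,
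  \item $h(0)=h(L)=0$ and $|\theta-\psi(\sigma)|\leq\ph$,
  \item $h(s_0)=0$ and $\theta(s_0)=\psi(\sigma(s_0))$.
 \end{enumerate}
 It is \emph{critical} if $\pi+\phi\leq k(\sigma(s_0))\,L$. A \emph{lobe} is a contact arc with $s_0=0$.
\end{definition}

The formula for $A$ in (\ref{area}) holds for contact arcs as well. The next theorem needs no assumption on the length.

\begin{theorem}\label{alt}
 Let $c_0$ be admissible, and let $T_1\in(0,T]$ be maximal such that $c_t$ is admissible for all $t<T_1$. If $T_1<\infty$, then there is a critical contact arc with enclosed area $A_0$ and length less than $L_0$, or we have $L_0^2\geq4\pi(A_0+|G|)$.
\end{theorem}

\begin{proof}
 We assume that $T_1<\infty$ and that there is no such contact arc. The solution is not stationary, so $L(c_t)<L_0$ for $t>0$. On $[0,T_1)$ we have $h\leq L_0$, and (\ref{area}) and (\ref{total}) give
 \begin{align}\label{kbar}
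  L\geq\sqrt{2\pi A_0},\qquad\frac{\pi}{L_0}\leq\bar\kappa\leq\frac{3\pi}{\sqrt{2\pi A_0}} .
 \end{align}
 All constants below are independent of $t<T_1$. We write $\Box:=\pt-\ps^2$. Then $\Box c=-\bar\kappa\nu$, $\Box\theta=0$ and $\Box\nu=\kappa^2\nu$. For a smooth, locally defined function $\Phi$ on the plane it follows that $\Box(\Phi\circ c)=-\bar\kappa\,D\Phi(\nu)-D^2\Phi(\tau,\tau)$. In particular,
 \begin{align}\label{box}
  |\Box\omega|\leq C_1,\qquad\Box h=\bar\kappa\cos\omega-\frac{k\cos^2\omega}{1+hk}\geq(\bar\kappa-k)\cos\omega .
 \end{align}

 \emph{Step 1: There are $t_0\in(0,T_1)$, $\sigma_*\in\R$ and $\eta>0$ such that, for $t\in[t_0,T_1)$, we have $\alpha+2\eta\leq\sigma_*\leq\beta-2\eta$, and $h\geq\eta$ at the point with $\sigma=\sigma_*$.}

 By (\ref{ends}), $\alpha'$ is bounded from below and $\beta'$ from above. Since $\alpha<\beta$, both have finite limits $\alpha_1\leq\beta_1$ as $t\to T_1$. Write the curves as graphs $h=H(\sigma,t)$. Then $\pt H=(\bar\kappa-\kappa)/\cos\omega$. For fixed $\sigma\in(\alpha_1,\beta_1)$, this is bounded from above near $T_1$ by (\ref{gron}). Hence $H(\sigma,t)$ converges as $t\to T_1$. By (\ref{area}), $A_0>0$ and dominated convergence, we have $\alpha_1<\beta_1$, and the limit is positive at some $\sigma_*\in(\alpha_1,\beta_1)$.

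 \emph{Step 2: There is $\delta\in(0,1)$ such that, for $t\in[t_0,T_1)$, we have $\bar\kappa\geq k(\sigma)+\delta$ at all points with $h\leq\delta$ and $|\omega|\leq\delta$.}

 Otherwise there are points $(p_j,t_j)$ with $h\to0$, $\omega\to0$ and $\limsup(\bar\kappa-k(\sigma))\leq0$. We parametrize $c_{t_j}$ with constant speed and use the theorems of Arzel\`a--Ascoli and Helly. Along a subsequence, the lengths converge to some $L\in(0,L(c_{t_0})]$, the functions $\sigma$ and $h$ converge uniformly, the monotone functions $\theta$ converge pointwise, and the marked points converge. We parametrize the limit by arclength and call the limit of the marked points $s_0$. By monotonicity, the limit satisfies $\theta\leq\psi(\sigma(s_0))$ before $s_0$ and $\theta\geq\psi(\sigma(s_0))$ after $s_0$. So we may redefine $\theta(s_0):=\psi(\sigma(s_0))$. This gives a contact arc of length $L<L_0$. It encloses the area $A_0$ by dominated convergence, and it is critical by (\ref{total}). This contradicts our assumption.

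 \emph{Step 3: There are $M>0$ and $\epsilon\in(0,\delta)$ such that, for $t\in[t_0,T_1)$,}
 \begin{align}\label{trans}
  Mh-\omega>\epsilon\ \text{ where }\sigma\leq\sigma_*,\qquad Mh+\omega>\epsilon\ \text{ where }\sigma\geq\sigma_* .
 \end{align}
 By symmetry it suffices to treat $W:=Mh-\omega$. Choose $M$ so large that $W>0$ on $\{\sigma\leq\sigma_*\}$ at time $t_0$ and
 \begin{align*}
  \frac\pi M\leq\min\Big\{\eta,\ \delta,\ \frac{1-\cos\delta}{K}\Big\},\qquad M\delta>2C_1 .
 \end{align*}
 Choose $\epsilon\in(0,\delta)$ below the minimum of $W$ on this set at time $t_0$. Suppose that there is a first time at which $W=\epsilon$ at a point with $\sigma\leq\sigma_*$. We have $W\geq\ph$ at $a$ and at $\sigma=\sigma_*$. So the point is an interior minimum, and $\Box W\leq0$ there. Moreover, $h<\pi/M$ and $\omega\geq-\epsilon$ at this point.

 We claim that also $\omega\leq\delta$. If $\omega>0$, we follow the curve up to the next zero of $\omega$. It exists because $h$ has to rise to $\eta$. On this piece, $\ps(\cos\omega+Kh)=-\sin\omega\,(\ps\omega+K)\leq0$. At our point we therefore have $\cos\omega\geq1-Kh\geq\cos\delta$, as claimed. Now Step~2 and (\ref{box}) give $\Box W\geq\frac12M\delta-C_1>0$, a contradiction.

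 \emph{Step 4: There are $N,\rho>0$ such that, for $t\in[t_0,T_1)$,}
 \begin{align*}
  u:=(\sigma-\sigma_*)\sin\omega+Nh\cos\omega\geq2\rho .
 \end{align*}
 Again we only treat points with $\sigma\leq\sigma_*$. Put $h_1:=\min\{\frac{\epsilon}{2M},\eta\sin\frac\epsilon2\}$ and $\eta_1:=\min\{\frac{\eta}{C_0},1\}$. Wherever $h\leq h_1$, (\ref{trans}) gives $\ps h=-\sin\omega\geq\sin\frac\epsilon2$. Following the curve backwards from such a point, we reach $a$ within length $\eta$. Hence $\sigma\leq\sigma_*-\eta$ and $u\geq\eta\sin\frac\epsilon2$. Wherever $\omega\leq-\ph+\eta_1$, (\ref{gron}) gives $\sigma\leq\sigma_*-\eta$, and $u\geq\eta\cos1$. At the remaining points we have $h>h_1$ and, by the second inequality in (\ref{gron}), $|\omega|\leq\ph-\eta_1$. There $u\geq Nh_1\sin\eta_1-|\Sigma|$, which is at least $1$ for large $N$.

 \emph{Step 5: The curvature is bounded on $[t_0,T_1)$.}

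 We follow Tso \cite{Tso}, with $u$ in place of the support function. We have $u=\langle X,\nu\rangle$ for the field $X:=-(\sigma-\sigma_*)f'-Nh\,n$. Locally, $X$ is a smooth function of the position, so $X$, $\ps X$ and $\Box X$ are bounded. It follows that
 \begin{align*}
  u\leq C,\qquad|\ps u|\leq C(1+\kappa),\qquad\Box u\geq\kappa^2u-C(1+\kappa).
 \end{align*}
 At the end points, $X$ is tangent to $\Sigma$, hence orthogonal to $\tau$. There $|\ps u|=|\langle\ps X,\nu\rangle|\leq C_2$. Fix $B>C_2/\rho$ and consider
 \begin{align*}
  Z:=\log\kappa-\log(u-\rho)+Bh .
 \end{align*}
 As $Z-\log\kappa$ is bounded, it suffices to bound $\kappa$ at a maximum point of $Z$ on $[a,b]\times[t_0,t']$, independently of $t'<T_1$. We may assume $t>t_0$ and $\kappa\geq\bar\kappa$ at this point. The boundary conditions for $\kappa$ would then give $\ps Z>0$ at $a$ and $\ps Z<0$ at $b$. So the point is interior, and $\frac{\ps\kappa}{\kappa}=\frac{\ps u}{u-\rho}-B\ps h$. We obtain
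 \begin{align*}
  0\leq\Box Z&=\kappa(\kappa-\bar\kappa)-\frac{\Box u}{u-\rho}+\Big(\frac{\ps\kappa}{\kappa}\Big)^2-\Big(\frac{\ps u}{u-\rho}\Big)^2+B\Box h
  \leq-\frac{\rho\,\kappa^2}{u-\rho}+C(1+\kappa),
 \end{align*}
 which bounds $\kappa$.

 \emph{Step 6: Conclusion.} Step~5 implies $T_1<T$. The curve $c_{T_1}$ has positive curvature and satisfies $h\geq0$, $|\omega|\leq\ph$ and $Mh+|\omega|\geq\epsilon$. At an interior zero of $h$ we would have $\omega=0$, so there is none. As in Lemma~\ref{graph}, $\sigma$ is strictly increasing. If $\beta-\alpha<|\Sigma|$ at time $T_1$, then $c_{T_1}$ is admissible, and so are the curves shortly afterwards. This contradicts the definition of $T_1$. Hence $\beta-\alpha=|\Sigma|$. Then $c_{T_1}$ is a closed curve with $S(c_{T_1})=A_0+|G|$, and the isoperimetric inequality finishes the proof.
\end{proof}

\section{An isoperimetric inequality for contact arcs}\label{S4}

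In this section we scale such that $K=1$. For $\xi\in(0,\ph]$ we abbreviate
\begin{align*}
 v_\xi:=\tan\tfrac\xi2,\qquad w_\xi:=\tan\tfrac\xi2-\tfrac\xi2,\qquad g_\xi:=\pi+2\xi+2\cot\xi ,
\end{align*}
so that $F(\ell,\xi)=(\ell-v_\xi)^2/g_\xi+w_\xi$. This is the area enclosed by the lobe of length $\ell$ in Figure~\ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.5]
 \fill[gray!25] (0,0) -- (1.557,0) arc (-90:50:1.3) -- (0.766,0.357) arc (-40:-90:1);
 \draw (-0.866,0.5) arc (-150:-40:1) -- (2.75,2.722);
 \draw[very thick] (0,0) -- (1.557,0) arc (-90:50:1.3);
 \draw[dashed] (0.466,0) -- (0.766,0.357);
 \fill (0,0) circle (1pt) node[below] {$0$};
 \fill (0.466,0) circle (1pt) node[below] {$v_\xi$};
 \fill (0.766,0.357) circle (1pt) node[above left] {$P_\xi$};
 \fill (2.393,2.296) circle (1pt) node[above left] {$E$};
 \node at (-0.95,0.7) {$\Sigma$};
 \node at (0.3,1.5) {$G$};
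 \node at (3,0.8) {$\gamma$};
\end{tikzpicture}
\caption{The extremal lobe. The support curve turns by $\xi$ with curvature $1$ and continues straight.}\label{fig}
\end{figure}

The first lemma is a variant of Lhuilier's inequality. We prove it by E.~Schmidt's method for the isoperimetric inequality, see \cite[Section~1-7]{DoCarmo}.

\begin{lemma}\label{wedge}
 Let $\xi\in(0,\ph]$. Let $\gamma$ be an arc with both end points on the real axis whose tangent angle is nondecreasing with values in $[-\xi,\pi]$. Then $g_\xi S(\gamma)\leq L(\gamma)^2$.
\end{lemma}

\begin{proof}
 The depth $m:=-y$ rises from $0$ to its maximum $r$ while $\theta<0$, and then returns monotonically to $0$. We have $|\ps m|=|\sin\theta|$ and $S(\gamma)=\int m\cos\theta\de s$. Let $\chi_+(m):=\sqrt{r^2-m^2}$. Let $\chi_-(m):=\chi_+(m)$ for $m\geq r\cos\xi$ and $\chi_-(m):=(r-m\cos\xi)/\sin\xi$ otherwise. Then
 \begin{align*}
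  m\cos\theta+\chi_\pm(m)\,|\sin\theta|\leq r\qquad\text{where }\pm\theta\geq0 .
 \end{align*}
 This is the Cauchy--Schwarz inequality, except on the affine part of $\chi_-$. There it suffices to check $m=0$ and $m=r\cos\xi$, using $|\theta|\leq\xi$. The integrals of $\chi_+$ and $\chi_-$ over $[0,r]$ are $\frac\pi4r^2$ and $\frac12(\xi+\cot\xi)r^2$. Integration along $\gamma$ yields $S(\gamma)\leq rL-\frac14g_\xi r^2\leq L^2/g_\xi$.
\end{proof}

\begin{proposition}\label{lobe}
 For every lobe of length $\ell$ with enclosed area $A>0$ there is $\xi$ with $0<\xi\leq\min\{\phi,\ph\}$ and $A\leq F(\ell,\xi)$.
\end{proposition}

\begin{proof}
 We choose coordinates with $\alpha=0$, $f(0)=0$, $\psi(0)=0$ and write $E:=f(\beta)$. Then $G\subset\{y>0\}$, $0\leq\theta\leq\psi(\sigma)+\ph$ and $\psi(\sigma(s))\leq\sigma(s)\leq s$. If $\phi=0$, then $y$ is nondecreasing along $\gamma$ and vanishes at both ends, so $A=0$. Thus $\phi>0$.

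 By Blaschke's rolling theorem \cite{Blaschke}, a convex domain with boundary curvature at most $1$ contains every open unit disc that is tangent to its boundary from the inside. In particular, $G$ contains the open unit disc $D$ with center $i$. The tangent line of $D$ at $P_\eta:=i-ie^{i\eta}$ is the zero set of
 \begin{align*}
  m_\eta(z):=x\sin\eta-y\cos\eta-1+\cos\eta ,
 \end{align*}
 and $D\subset G$ implies
 \begin{align}\label{supp}
  m_{\psi(\sigma)}(f(\sigma))\geq0\qquad\text{for all }\sigma .
 \end{align}
 As $\phi>0$, the point $E$ lies in $\{y>0\}$ or on the nonpositive real axis. In both cases $m_\eta(E)<0$ for small $\eta>0$. Let $\xi$ be the first zero of $\eta\mapsto m_\eta(E)$ in $(0,\ph]$, and let $\xi:=\ph$ if there is none. Then $\xi\leq\phi$ by (\ref{supp}). We drop the index $\xi$ from $m$, $P$, $v$ and $w$. Note that $m(E)\leq0$, with equality if $\xi<\ph$, and that $P=v+ve^{i\xi}$.

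 \emph{Step 1: The part of $G$ behind the chord.} The number $S(f|_{[0,\beta]})$ is the area of the convex set $\bar G\cap\{z\times E\geq0\}$. This set contains $P_\eta$ for all $\eta\in[0,\xi]$. Otherwise $\eta':=2\arg E$ would lie in $(0,\xi)$, and $E\notin D$ would give $m_{\eta'}(E)\geq0$. So the set contains the segment of $D$ over the chord $[0,P]$ and the triangle with vertices $0$, $P$, $E$. These do not overlap, hence
 \begin{align}\label{cap}
  S(f|_{[0,\beta]})\geq\tfrac12(\xi-\sin\xi)+\tfrac12P\times E .
 \end{align}

 \emph{Step 2: The first part of the lobe.} We have $m(0)<0$, and (\ref{supp}) gives $m(\gamma)\geq0$ where $\psi(\sigma)=\xi$. So $m\circ\gamma$ has a first zero $s_1$, and $\psi(\sigma)\leq\xi$ on $[0,s_1]$. On this interval $x\geq0$ and $0\leq\theta\leq\pi$, so that $y$ is nondecreasing. Before $s_1$ the lobe does not meet the line through $i$ and $P$, because the part of this line with $x\geq0$ and $m<0$ lies in $D$. It follows that
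 \begin{align*}
  z_1:=\gamma(s_1)=v+\lambda e^{i\xi}\quad\text{with }0\leq\lambda\leq v,\qquad\text{and thus }s_1\geq v .
 \end{align*}
 We compute $S(\gamma|_{[0,s_1]})$ as $\frac{1}{\sin\xi}\oint m\de y$. The contribution of $\gamma$ is nonpositive, and that of the chord is $\frac12\lambda(1-\cos\xi)$. Furthermore,
 \begin{align*}
  (z_1-P)\times E=(v-\lambda)\big(m(E)+1-\cos\xi\big)\leq(v-\lambda)(1-\cos\xi).
 \end{align*}
 We combine this with (\ref{cap}) and $S(\gamma)=S(\gamma|_{[0,s_1]})+S(\gamma|_{[s_1,\ell]})+\frac12z_1\times E$. The result is
 \begin{align}\label{red}
  A\leq S(\gamma|_{[s_1,\ell]})+\tfrac12v(1-\cos\xi)-\tfrac12(\xi-\sin\xi)=S(\gamma|_{[s_1,\ell]})+w .
 \end{align}

 \emph{Step 3: The second part of the lobe.} If $\xi=\ph$, then $g_\xi=2\pi$, and the claim follows from (\ref{red}) and (\ref{dido}). Let $\xi<\ph$. Then $z_1$ and $E$ both lie on the line $\{m=0\}$, which has direction $e^{i\xi}$. If $\phi\leq\ph$, then $0\leq\theta\leq\pi$, and the claim follows from (\ref{red}) and Lemma~\ref{wedge}.

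 It remains to treat $\xi<\ph<\phi$. We have $(m\circ f)'=\sin(\xi-\psi)$. On the part of $[0,|\Sigma|]$ where $\psi\geq\xi+\pi$, the function $m\circ f$ is nondecreasing with final value $m(0)<0$. Since $m(E)=0$, we get $\phi<\xi+\pi$. Then $m\circ f$ is nonincreasing, hence nonnegative, on the part of $[0,\beta]$ where $\psi\geq\xi$. Choose $s'$ with $\psi(\sigma(s'))=\ph$. At this point
 \begin{align*}
  s'\geq\ph,\qquad\theta\leq\pi,\qquad m(\gamma)=m(f(\sigma))+h\sin\xi\geq0 .
 \end{align*}
 Let $s'':=\sup\{s:\theta(s)\leq\xi+\pi\}\geq s'$. After $s''$ we have $\xi+\pi<\theta<\xi+\frac32\pi$, so $m\circ\gamma$ increases there, and $m(\gamma(s''))\leq m(E)=0$. Hence $m\circ\gamma$ has a zero $s_2\in[s',s'']$, and $s_2\geq\max\{s_1,1\}$. The points $z_1$, $\gamma(s_2)$ and $E$ are collinear. We apply Lemma~\ref{wedge} on $[s_1,s_2]$ and (\ref{dido}) on $[s_2,\ell]$ and obtain from (\ref{red})
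 \begin{align*}
  A\leq F(s_2,\xi)+\frac{(\ell-s_2)^2}{2\pi}.
 \end{align*}
 The right hand side is convex in $s_2\in[1,\ell]$. At $s_2=\ell$ it equals $F(\ell,\xi)$. At $s_2=1$ it is at most $1-\frac\pi4+\frac{(\ell-1)^2}{2\pi}=F(\ell,\ph)$ by Lemma~\ref{calc}~i). So the claim holds with $\xi$ or with $\ph$.
\end{proof}

\begin{theorem}\label{iso}
 A critical contact arc of length $L$ with enclosed area $A>0$ satisfies $L>\pi$ and $A\leq Q(L)L^2$.
\end{theorem}

\begin{proof}
 We cut the arc at $s_0$. The second piece is a lobe. The first piece becomes a lobe when we reflect the whole configuration and reverse the orientations. Let $\ell_j$, $A_j$ and $\phi_j$, $j=1,2$, be the data of these lobes. They add up to $L$, $A$ and $\phi$. We have $\phi_j\leq\ell_j$, and $\phi\leq L-\pi$ since the arc is critical. If $A_j>0$, then Proposition~\ref{lobe} provides $\xi_j$ with $0<\xi_j\leq\min\{\ell_j,L-\pi,\ph\}$. In particular $L>\pi$, and Lemma~\ref{calc}~ii) gives
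 \begin{align*}
  A_j\leq F(\ell_j,\xi_j)\leq\frac{\ell_j}{L}F(L,\xi_j)\leq\ell_j\,Q(L)L .
 \end{align*}
 The resulting inequality is trivial if $A_j=0$. Summation proves the theorem.
\end{proof}

\section{Long time existence and subconvergence}\label{S5}

\begin{proof}[Proof of Theorem~\ref{main}]
 We scale such that $K=1$. Condition iv) means that $L_0\leq\pi$ or $A_0\geq Q(L_0)L_0^2$. We exclude both cases of Theorem~\ref{alt}. By Theorem~\ref{iso}, a critical contact arc with area $A_0$ and length $L<L_0$ would give $L_0>\pi$ and $A_0\leq Q(L)L^2<Q(L_0)L_0^2$, which is impossible. Now suppose $L_0^2\geq4\pi(A_0+|G|)$. As $G$ contains a unit disc, we get $L_0>2\pi$ and
 \begin{align*}
  A_0<\frac{L_0^2}{4\pi}<\frac{(L_0-1)^2}{2\pi}<F(L_0,\ph)\leq Q(L_0)L_0^2 ,
 \end{align*}
 which is impossible as well. Hence $T_1=T=\infty$.

 The bounds (\ref{kbar}) hold for all times, so Proposition~\ref{known}~iv) gives subconvergence to a circular arc $\gamma_\infty\subset\R^2\setminus G$ with (\ref{bc}). It encloses the area $A_0$, and its opening angle is at least $\pi$. The full circle crosses $\Sigma$ orthogonally and therefore enters $G$. So the opening angle is less than $2\pi$. The tangent line of $\Sigma$ at the first end point separates the first open half circle of $\gamma_\infty$ from $\bar G$, and the same holds for the last one. These two half circles cover the open arc, which is thus disjoint from $\bar G$.
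\end{proof}

\begin{remark}
 The solution meets $\bar G$ only at its end points and has total curvature at most $3\pi$. These are the hypotheses on the flow in \cite[Theorem~1.3]{MNPR}. So if $\Sigma$ is a circle, or if $(\Sigma,A_0)$ is nondegenerate in the sense of \cite[Assumption~1.1]{MNPR}, then the limit is unique and the convergence is exponential.
\end{remark}

\section{Singularities in finite time}\label{S6}

We attach a small hook to a lobe that is tangent to $\Sigma$ at a point where $\kappa>\bar\kappa$. The curve sinks into $G$ at this point, and the end point is trapped behind it. The collapse of a small region next to an end point also appears in an example of Bellettini and Novaga \cite[Section~6]{BN}, for a flow without area constraint.

Throughout this section $f(0)=0$ and $\psi(0)=0$. We often prescribe an arc by its radius of curvature $R(\theta)>0$. Its chord is then $\int Re^{i\theta}\de\theta$.

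\begin{definition}
 Let $\beta>0$ with $\phi=\psi(\beta)\in(0,\ph)$. A \emph{sinking lobe} is a smooth arc $\gamma$ from $0$ to $f(\beta)$ with positive, nonconstant curvature that meets $\bar G$ only at its end points, whose tangent angle runs from $0$ to $\phi+\ph$, and which satisfies
 \begin{align*}
  \mu:=\frac{\pi+\phi}{L(\gamma)}<\kappa_\gamma(0)<k(0).
 \end{align*}
\end{definition}

\subsection{Singular solutions close to a sinking lobe}

We fix a sinking lobe $\gamma$ with length $L$ and enclosed area $A$, and a number $\lambda\in(\mu,\kappa_\gamma(0))$.

\begin{lemma}\label{hook}
 There is $\theta_1\in(0,\frac{\pi}{16})$ such that, for all small $\rho>0$ and $0<\epsilon<\epsilon(\rho)$, there is an admissible curve $c^{\rho,\epsilon}$ from $f(-\rho)$ to $f(\beta)$ with length $L$, enclosed area $A$ and the following properties:
 \begin{enumerate}
  \item $\kappa>\lambda$ where $|\theta|\leq\theta_1$, and the point with $\theta=0$ is $-i\epsilon$,
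  \item $\kappa\leq C(\rho)$ with a constant independent of $\epsilon$,
  \item $\int_{c^{\rho,\epsilon}}\langle X,\tau\rangle\de s\to\int_\gamma\langle X,\tau\rangle\de s$ as $\rho\to0$, uniformly in $\epsilon$, for every continuous vector field $X$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 We extend $\gamma$ smoothly beyond $0$ and choose $\theta_1$ such that $\kappa>\lambda$ for $|\theta|\leq2\theta_1$. Near $0$ the extension is a graph $y=\zeta(x)$, which lies strictly below $\Sigma$ for $x\neq0$. The ray from $f(-\rho)$ with direction $e^{-i\pi/4}$ meets this graph at a point $z$ with $0<|z-f(-\rho)|=O(\rho^2)$. Let $\theta_z=O(\rho)$ be the tangent angle at $z$, and let $\theta_a:=\psi(-\rho)-\ph$.

 Choose a smooth function $R_0$ on $[\theta_a,\theta_z]$ with $0<R_0<1/\lambda$ that agrees with the radius of curvature of the graph near $\theta_z$, and whose integral is much smaller than $|z-f(-\rho)|$. Fix bump functions $\chi_1,\chi_2\geq0$ supported within $\frac{\pi}{32}$ of $-\frac{3\pi}{8}$ and $-\frac\pi8$. There are positive coefficients $r_1,r_2=O(\rho^2)$ such that the arc with $R=R_0+r_1\chi_1+r_2\chi_2$ joins $f(-\rho)$ to $z$. Along this arc, the height above the tangent line of $\Sigma$ at $f(-\rho)$ first increases, then possibly decreases, and is positive at $z$. So the arc lies outside of $\bar G$, except for its first point.

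 We continue this arc from $z$ along the extension of $\gamma$. Then we replace $\zeta$ by $\zeta-\epsilon\chi(x/\rho)$, where $\chi\geq0$ is supported in $(-\frac12,\frac12)$ and equals $1$ near $0$. For small $\epsilon$ the new curve has positive curvature, satisfies i), ii), iii) and (\ref{bc}), and meets $\bar G$ only at its end points. It is embedded, because its parts $\{\theta<0\}$ and $\{\theta>0\}$ turn by less than $\pi$ and lie in $\{x<0\}$ and $\{x>0\}$.

 Length and area have changed by $o(1)$ as $\rho\to0$. Since $\kappa_\gamma$ is not constant, there are smooth functions $\varphi_1,\varphi_2$ with compact support in the interior of $\gamma$ for which the vectors $(\int\kappa_\gamma\varphi_j\de s,\int\varphi_j\de s)$ are linearly independent. By the inverse function theorem, a normal variation by a linear combination of $\varphi_1,\varphi_2$ with coefficients $o(1)$ restores $L$ and $A$. For small $\rho$ it preserves all other properties.
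\end{proof}

\begin{theorem}\label{sing}
 For every $t_*>0$ there are $\rho$ and $\epsilon$ such that the solution with initial curve $c^{\rho,\epsilon}$ has $T\leq t_*$.
\end{theorem}

\begin{proof}
 Let $\eta:=\frac13(\lambda-\mu)$. We may assume that $t_*$ is small, depending only on $\Sigma$, $\gamma$, $\lambda$ and $\theta_1$. We then choose $\rho\leq t_*$ small, and finally $\epsilon\leq\rho$ small. Suppose that $T>t_*$.

 \emph{Step 1: We have $\bar\kappa\leq\mu+\eta$ on $[0,t_*]$.} Fix $\delta\in(0,\frac L2)$ with $\frac{\pi+\phi}{L-2\delta}<\mu+\eta$. Choose a smooth vector field $X$ with compact support in $\R^2\setminus\bar G$, $|X|\leq1$ and $\int_\gamma\langle X,\tau\rangle\de s>L-\delta$. As $X$ vanishes near $\Sigma$,
 \begin{align*}
  \Big|\dt\int_{c_t}\langle X,\tau\rangle\de s\Big|\leq\|\operatorname{curl}X\|_\infty\int|\kappa-\bar\kappa|\de s .
 \end{align*}
 The formula for $\dt L$ and the Cauchy--Schwarz inequality give $\int_0^{t_*}\!\int|\kappa-\bar\kappa|\de s\de t\leq L\sqrt{t_*}$. With Lemma~\ref{hook}~iii) we get $L(c_t)\geq\int_{c_t}\langle X,\tau\rangle\de s\geq L-2\delta$ on $[0,t_*]$. By (\ref{ends}), (\ref{total}) and $\kappa>0$, the total curvature $\Theta$ satisfies $\Theta'\leq2K\bar\kappa\leq2K\Theta/(L-2\delta)$. Since $\Theta(0)\leq\pi+\phi+K\rho$, the claim follows for small $t_*$.

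 \emph{Step 2: We have $\alpha<0$ on $[0,t_*]$.} Put $r:=(1+\lambda)t_*$ and assume $Kr\leq\frac\pi4$. Step~1 and (\ref{ends}) give $\alpha\geq-r$. Let $t_1\leq t_*$ be maximal with $\alpha<0$ on $[0,t_1)$. On $[0,t_1]$ we have $-\frac{3\pi}{4}\leq\theta(a,t)\leq-\ph$, and $\theta(b,t)\geq\frac\pi4$ because $\Theta\geq\pi$. We use $\theta$ as the parameter. Then $\kappa$ and $U:=\langle c,\nu\rangle$ satisfy
 \begin{align}\label{gauss}
  \pt\kappa=\kappa^2(\partial_\theta^2\kappa+\kappa-\bar\kappa),\qquad\pt U=\kappa-\bar\kappa .
 \end{align}
 Let $N:=\frac{\pi}{2\theta_1}$ and $C:=\lambda^2(N^2+2)$. We claim that $\kappa>\lambda e^{-Ct}\cos(N\theta)$ for $|\theta|\leq\theta_1$ and $t\leq t_1$. This holds for $t=0$ and for $\theta=\pm\theta_1$. At a first point of equality we would have $\kappa\leq\lambda$, $\pt\kappa\leq-C\kappa$ and $\partial_\theta^2\kappa\geq-N^2\kappa$. But then (\ref{gauss}) gives $\pt\kappa\geq-\lambda^2(N^2+1)\kappa$, a contradiction.

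 For small $t_*$ it follows that $\kappa\geq\mu+2\eta$ at $\theta=0$. Hence the $y$-coordinate $U(0,t)$ of this point is at least $\eta t-\epsilon$. Between $c(a,t)$ and this point $y$ is decreasing, so
 \begin{align}\label{sink}
  y\geq\eta t-\epsilon\qquad\text{on }\{\theta\leq0\}\text{ for }t\leq t_1 .
 \end{align}
 If $\alpha(t_1)=0$, then (\ref{sink}) gives $t_1\leq\epsilon/\eta$. On the other hand, Proposition~\ref{known}~iii) yields $\alpha'\leq\max\kappa\leq2C(\rho)$ for $t\leq\frac38C(\rho)^{-2}$. So the time that $\alpha$ needs to get from $-\rho$ to $0$ has a positive lower bound independent of $\epsilon$. For small $\epsilon$ we conclude $\alpha(t_1)<0$ and $t_1=t_*$.

 \emph{Step 3: The contradiction.} Let $t\leq t_*$. The arc $\{\theta\leq-\frac\pi4\}$ starts at distance at most $r$ from $0$. It satisfies $\ps y\leq-1/\sqrt2$, and $y\geq-r$ by (\ref{sink}). So its length is at most $3r$, and $|U|\leq4r$ on it. For $I:=[-\ph,-\frac\pi4]$ this gives $\int_I\kappa^{-1}\de\theta\leq3r$. Thus the mean value of $\kappa$ on $I$ is at least $\frac{\pi}{12r}$. We average the second equation in (\ref{gauss}) over $I$ and integrate in time:
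 \begin{align*}
  8r\geq t_*\Big(\frac{\pi}{12r}-\lambda\Big)\geq\frac{\pi}{12(1+\lambda)}-r .
 \end{align*}
 This is false for small $t_*$.
\end{proof}

\subsection{Construction of sinking lobes}

Let again $\phi=\psi(\beta)\in(0,\ph)$. A \emph{model lobe} is a $C^1$-arc from $0$ to $f(\beta)$ that consists of a segment $[0,x_1]$ with $x_1>0$, a circular arc of radius $r$ that turns by $\phi+\ph$, and a possibly trivial segment. We require that it meets $\bar G$ only at its end points and that $\pi+\phi<k(0)L$.

\begin{lemma}\label{smooth}
 For every model lobe with length $L$ and area $A$ there are sinking lobes whose lengths and areas converge to $L$ and $A$. If $rL\neq2A$, they can be chosen with the same quotient $A/L^2$.
\end{lemma}

\begin{proof}
 Let $\Theta:=\phi+\ph$ and fix $\lambda_0$ with $\frac{\pi+\phi}{L}<\lambda_0<k(0)$. Choose smooth functions $R_j>0$ on $[0,\Theta]$ that equal $r$ on $[\frac1j,\Theta-\frac1j]$ and whose integrals over the two remaining intervals tend to the lengths of the two segments. We can arrange that $R_j(0)=1/\lambda_0$ and that $R_j\geq1/\lambda_0$ on an initial interval with integral $x_1/2$. Adding multiples $o(1)$ of two fixed bump functions with support in $(0,\Theta)$, we achieve $\int R_je^{i\theta}\de\theta=f(\beta)$. The corresponding arcs converge uniformly to the model lobe, and so do their lengths and areas. Their curvature is not constant.

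 Let $\varphi\geq0$ be another such bump function. Adding $\varsigma(\varphi+\varphi'')$ to the radius of curvature does not move the end points. For the model lobe, the derivatives of $L$ and $A$ at $\varsigma=0$ are $\int\varphi\de\theta$ and $r\int\varphi\de\theta$. So the derivative of $A/L^2$ is nonzero if $rL\neq2A$. In that case the intermediate value theorem provides $\varsigma_j\to0$ for which the $j$-th arc has the quotient of the model lobe.

 It remains to see that the open arcs avoid $\bar G$ for large $j$. On an initial piece of fixed length this follows from $\kappa\leq\lambda_0<k$. On the part $\{\theta\geq\phi\}$, the height above the tangent line of $\Sigma$ at $f(\beta)$ decreases strictly to zero. The remaining parts converge to a compact subarc of the model lobe that is disjoint from $\bar G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
 Choose $\ell'\in(\Lambda(q),\ell)$. Since $0<q<Q(\ell')$, there is $\xi$ with $0<\xi<\min\{\ell'-\pi,\ph\}$ and $F(\ell',\xi)=q\ell'^2$. For small $\delta>0$, take a smooth curvature function $0\leq k\leq1$ with $k=1$ on $[0,\xi-\delta]$, $k=0$ on $[\xi+\delta,\infty)$ and $\int_0^\infty k=\xi$. The corresponding curve $f$ ends in a ray. The line of this ray meets the real axis at a point $\tilde v$, and the line, the axis and $f$ enclose an area $\tilde w$. As $\delta\to0$, we have $\tilde v\to v_\xi$ and $\tilde w\to w_\xi$.

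 For $r>0$ we follow the real axis from $0$ to $\tilde v+r\cot\xi$ and then turn by $\xi+\ph$ along a circle of radius $r$, as in Figure~\ref{fig}. The center of this circle lies on the line. The arc ends on the line at distance $r(1+1/\sin\xi)$ from $\tilde v$, and it has
 \begin{align*}
  L=\tilde v+\tfrac12g_\xi r,\qquad A=\tilde w+\tfrac14g_\xi r^2 .
 \end{align*}
 For $\delta=0$ this means $A=F(L,\xi)$ and $r=\partial_\ell F(L,\xi)$. By Lemma~\ref{calc}~iii), for small $\delta$ there is $r$ such that $A/L^2=q$, $rL>2A$, and $L$ is so close to $\ell'$ that $\pi+\xi<L<\ell$. Since $r(1+1/\sin\xi)\geq(L-\tilde v)/\pi>1>v_\xi$, the end point lies on the straight part of $f$.

 Beyond this end point we change $k$, keeping it smooth and nonnegative. We let it attain the maximum $\ell/L>1$, reach total curvature $2\pi$ and end with $k=1$ on an interval. We include three straight pieces whose directions positively span the plane. Lengthening these pieces closes the curve and makes its minimal width larger than $\ell$. Our arc is a model lobe for the resulting support curve. Lemma~\ref{smooth} gives a sinking lobe with quotient $q$ and some length $L_0<\ell$.

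 Finally, we repeat the closing with maximal curvature $K=\ell/L_0>1$. The sinking lobe is not affected. Indeed, by its convexity it lies on the right of its chord, and the part of $\bar G$ on this side is determined by $f|_{[0,\beta]}$. Now Lemma~\ref{hook} and Theorem~\ref{sing} give the required initial curve.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fixed}]
 Let $\Sigma$ be arbitrary, and place the origin such that $k(0)>0$. Let $f(\beta)=x+iy$ with $\phi=\psi(\beta)\in(0,\ph)$. Consider the polygon that follows the real axis from $0$ to $x+y\tan\phi$ and then the normal line of $\Sigma$ to $f(\beta)$. It meets $\bar G$ only at its end points, and its length $\Gamma$ tends to infinity as $\phi\to\ph$. As soon as $k(0)\Gamma>\pi+\phi$, a slight rounding of the corner gives a model lobe. Lemma~\ref{smooth} and Theorem~\ref{sing} then yield singular solutions with $L_0$ arbitrarily close to $\Gamma$.

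 Now let $\Sigma$ be the unit circle. Then $\Gamma(\phi)=\tan\phi+\sec\phi-1$. This function is convex, $\Gamma(0)=0$, and $\Gamma(\phi)-\phi$ is strictly increasing. The construction works for all $\phi\in(\phi_*,\ph)$. So the constant $\Gamma(\phi_*)=\pi+\phi_*$ cannot be increased.

 Conversely, a lobe of length $\ell$ with $\phi<\ph$ has $0\leq\theta\leq\Theta:=\phi+\ph$. Hence $\ell\cos\frac\Theta2\leq\langle f(\beta),e^{i\Theta/2}\rangle$. Equality holds for the polygon, so $\ell\leq\Gamma(\phi)$. We cut a contact arc with $\phi<\phi_*$ into two lobes as in Theorem~\ref{iso} and get
 \begin{align*}
  L\leq\Gamma(\phi_1)+\Gamma(\phi_2)\leq\Gamma(\phi)<\pi+\phi .
 \end{align*}
 Such an arc is not critical. Therefore every critical contact arc has $L\geq\pi+\phi\geq\pi+\phi_*$. If $L_0\leq\pi+\phi_*<2\pi$, both cases of Theorem~\ref{alt} are excluded, and we conclude as in Section~\ref{S5}.
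\end{proof}

\appendix
\section{Further calculations}

\begin{lemma}\label{calc}
 Let $\xi\in(0,\ph]$. The function $F$ from (\ref{defF}) has the following properties:
 \begin{enumerate}
  \item $F(1,\xi)\leq1-\frac\pi4$.
  \item If $\xi\leq\ell\leq L$ and $L\geq\pi$, then $F(\ell,\xi)/\ell\leq F(L,\xi)/L$.
  \item If $\ell\geq\pi+\xi$, then $\ell\,\partial_\ell F>2F$, that is, $\partial_\ell(F/\ell^2)>0$.
 \end{enumerate}
 The function $Q$ is an increasing homeomorphism from $(\pi,\infty)$ onto $(0,\frac1{2\pi})$.
\end{lemma}

\begin{proof}
 We drop the index $\xi$ from $v_\xi$, $w_\xi$ and $g_\xi$. Since $\partial_\xi g=-2\cot^2\xi$, we have $g\geq2\pi$, with equality for $\xi=\ph$. Moreover, $v\leq\frac2\pi\xi\leq1$, $w=v-\arctan v\leq\frac13v^3$ and $g\leq2\pi+\frac1v$. This gives $gw\leq\frac52v$.

 For i), note that $F(1,\xi)\leq\frac{(1-v)^2}{2\pi}+v-\arctan v$. The right hand side is convex in $v\in[0,1]$, with values $\frac{1}{2\pi}<1-\frac\pi4$ and $1-\frac\pi4$ at the ends.

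 For ii), we compute
 \begin{align*}
  g\Big(\frac{F(L,\xi)}{L}-\frac{F(\ell,\xi)}{\ell}\Big)=(L-\ell)\Big(1-\frac{v^2+gw}{\ell L}\Big)
 \end{align*}
 and use $v^2+gw\leq\frac72v\leq\pi\xi\leq\ell L$.

 For iii), we have $\frac g2(\ell\,\partial_\ell F-2F)=v(\ell-v)-gw\geq(\pi-\frac52)v>0$.

 The function $F$ is continuous up to $\xi=0$. So $Q$ is continuous and tends to $0$ as $\ell\to\pi$. It is strictly increasing by iii), because the range of $\xi$ does not shrink when $\ell$ grows. As $\ell\to\infty$, $F/\ell^2$ converges to $1/g$ uniformly in $\xi$, hence $Q\to\frac1{2\pi}$.
\end{proof}

\end{document}
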